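\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt\vrule height .5pt width 6pt depth 0pt}}}

\begin{document}

\title{\textbf{A short proof of energy quantization\\ for triholomorphic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
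\maketitle

\begin{abstract}
We give a short proof of the quantization theorem of Bellettini and Tian. For a weakly convergent sequence of triholomorphic maps from an almost hyper-Hermitian manifold to a compact hyperK\"ahler manifold, with closed pull-backs of the K\"ahler forms, the defect measure is rectifiable of codimension $2$, and its density is a.e.\ a finite sum of energies of holomorphic bubbles. The proof needs no monotonicity formula, no $\eps$-regularity, no second derivative estimate and no estimate on necks. We find one transversal $2$-plane which sees the whole density and on which the maps are holomorphic up to an error that is small in $L^2$. For such maps quantization follows by cutting along a circle and inducting on the energy. Beyond textbook material, the only tool is Wente's lemma. We also recover the holomorphicity of blow-up sets that lie in a Lipschitz submanifold.
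\end{abstract}

\section{Introduction}

Triholomorphic maps are a quaternionic counterpart of holomorphic curves. Like the related Fueter sections of gauge theory \cite{Walpuski}, they can lose energy in weak limits, and any attempt to count them has to account for this loss.

Let $(\Mc^{4m},g)$ be a compact \textit{almost hyper-Hermitian} manifold: it carries orthogonal almost complex structures $i_1,i_2,i_3$ with $i_1i_2i_3=-Id$. Let $(\Nc^{4n},h)$ be a compact \textit{hyperK\"ahler} manifold, isometrically embedded in $\R^Q$. Its complex structures satisfy $I_1I_2I_3=-Id$, and the forms $\Om_a=h(\cdot,I_a\cdot)$ are closed. For $c\in\R^3$ we write $i_c=\sum c_ai_a$, $I_c=\sum c_aI_a$ and $\Om_c=\sum c_a\Om_a$. We set
$$k=4m-2,\qquad E(\phi)=\int|\nabla\phi|^2 .$$
A map $u\in W^{1,2}(\Mc,\Nc)$ is \textit{triholomorphic} if
\begin{equation}\label{eq:tri}
du=\sum_{a=1}^3 I_a\,du\,i_a\qquad\text{a.e.}
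\end{equation}
We shall also require that, in the sense of distributions,
\begin{equation}\label{eq:closed}
d(u^*\Om_a)=0\qquad\text{for } a=1,2,3.
\end{equation}
This holds for smooth maps and for their local strong $W^{1,2}$-limits.

Let $u_\ell$ be solutions of (\ref{eq:tri}) and (\ref{eq:closed}) with bounded energies. Along a subsequence,
\begin{equation}\label{eq:conv}
u_\ell\wto u\ \text{ in } W^{1,2},\qquad |\nabla u_\ell|^2d\Hc^{4m}\wto\mu=|\nabla u|^2d\Hc^{4m}+\nu ,
\end{equation}
where $\nu\geq0$ is the \textit{defect measure}. We define the \textit{blow-up set}\footnote{Any set $\Sigma'$ for which $\nu=\Theta'\Hc^k\res\Sigma'$ with $\Theta'>0$, such as the closed blow-up set of \cite{BT}, agrees with $\Sigma$ up to an $\Hc^k$-null set, by Theorem \ref{thm:main}(i). So the theorem does not depend on which definition is used.} by
$$\Sigma=\Big\{x\in\Mc:\ \limsup_{r\to0}r^{-k}\mu(B_r(x))>0\Big\}.$$
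Our purpose is to give a simple proof of the \textit{quantization of the energy}, due to C.~Bellettini and G.~Tian \cite[Theorem 1.2]{BT}.

\begin{thm}\label{thm:main}
There is $\eps_0>0$, depending only on $\Nc$, such that the following holds whenever the maps $u_\ell$ satisfy (\ref{eq:tri}), (\ref{eq:closed}) and (\ref{eq:conv}).
\begin{description}
\item[(i)] $\Sigma$ is countably $k$-rectifiable, and $\nu=\Theta\,\Hc^k\res\Sigma$ with $\Theta\geq\eps_0$.
\item[(ii)] For $\Hc^k$-a.e.\ $x\in\Sigma$ there are finitely many smooth non-constant harmonic maps $\phi_s:S^2\to\Nc$ such that
$$\Theta(x)=\sum_{s=1}^{S_x}E(\phi_s).$$
There is a unit vector $c=c(x)$ such that $T_x\Sigma$ is $i_c$-invariant and every $\phi_s$ is holomorphic for $-I_c$.
\item[(iii)] The $\phi_s$ are distinct bubbles of the sequence at $x$. That is, in normal coordinates $(y,z)\in T_x\Sigma\times(T_x\Sigma)^\perp\cong\R^k\times\C$ and along a subsequence, there are points $x_{s,\ell}\to x$ and radii $r_{s,\ell}\to0$ such that
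$$u_\ell\big(x_{s,\ell}+r_{s,\ell}(y,z)\big)\wto\phi_s(z)\quad\text{in } W^{1,2}_{loc}(\R^{4m}),$$
$$\frac{r_{s,\ell}}{r_{t,\ell}}+\frac{r_{t,\ell}}{r_{s,\ell}}+\frac{|x_{s,\ell}-x_{t,\ell}|}{r_{s,\ell}}\to\infty\quad\text{for } s\neq t.$$
\end{description}
\end{thm}

For hyperK\"ahler $\Mc$ the maps are stationary harmonic. In that case (i) is due to F.-H.~Lin \cite{Lin} and the quantization to C.-Y.~Wang \cite{Wang}.\footnote{Our references to \cite{Wang} rely on the account of that paper in \cite{BT}.} The proof of the general case in \cite{BT} follows the scheme of Lin and Rivi\`ere \cite{LR}. It establishes an almost monotonicity formula, a $W^{2,1}$-estimate through Hardy spaces, and $\eps$-regularity through the duality with $bmo$. It then obtains rectifiability from Preiss' theorem, builds a bubble tree, and shows by Lorentz space duality that the necks carry no energy. For arbitrary stationary harmonic maps the energy identity has since been proved by Naber and Valtorta \cite{NV}, and the $W^{2,1}$-estimate by Dai, Wang and Wang \cite{DWW} and by X.~Li \cite{Li}. Those works rest on a long analysis of annular regions, and our maps need not be harmonic.

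We avoid all of these steps. By (\ref{eq:tri}) the energy density is a linear function of the forms $u_\ell^*\Om_a$. After a blow-up, the closedness of these forms makes the energy along $\Sigma$ disappear, and makes almost every transversal slice carry the energy $\Theta(x)$. Of the equation on a slice we keep only the information that \textit{$\db u_\ell\to0$ in $L^2$}. Unlike an equation, this property survives when we cut a map along a circle and cap off the two pieces with little energy. We can therefore split the sequence into two sequences of the same kind, whose energies add up, and conclude by induction.

\medskip

The proof also computes the limit of $u_\ell^*\Om_a$. This gives the second compactness result of \cite{BT}, their Theorem 1.3 on the \textit{structure of the blow-up set}, without comparing the homology classes of bubble trees.

\begin{thm}\label{thm:holo}
In the setting of Theorem \ref{thm:main}, let $u$ be smooth on an open set $U$. Let $\Lc\subset U$ be a connected $k$-dimensional submanifold without boundary which is locally a Lipschitz graph, and assume $\nu(U\setminus\Lc)=0<\nu(U)$. Then $\nu\res U=\Theta_0\Hc^k\res\Lc$ for a constant $\Theta_0$, and $\Lc$ is smooth and pseudoholomorphic for $i_c$, where $c$ is a fixed unit vector. Conclusions (ii) and (iii) hold at every point of $\Lc$, with this $\Theta_0$ and this $c$.
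\end{thm}

In particular every closed set that carries $\nu$ contains the whole of $\Lc$.

\begin{oss}
Several ingredients are known, although we prove them here. Lemma \ref{lem:atoms} is a version of P.-L.~Lions' concentration lemma for Jacobians \cite{Lions}. Its consequence, Lemma \ref{lem:gap}, was obtained for smooth maps by Liu, Yang and You \cite[Theorem 3.5]{LYY} from the isoperimetric inequality. Cutting along a circle with short image goes back at least to Sacks and Uhlenbeck \cite{SU}; it was used for minimizing sequences by Duzaar and Kuwert \cite{DK}, and our induction is a form of Lions' dichotomy. That slices have bounded variation is an observation of Jerrard and Soner \cite{JS}. The argument that leads from atomic slices to rectifiability is due to Ambrosio and Kirchheim \cite{AK} and White \cite{White}. For limits of smooth maps, rectifiable concentration of pulled-back forms is familiar from the theory of Cartesian currents \cite{GMS}. Our contribution is to show that these tools suffice for the whole theorem.
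\end{oss}

\begin{oss}
In \cite{BT} the target is simply connected and (\ref{eq:closed}) is imposed for all closed $2$-forms; we need neither. The proof of Theorem \ref{thm:main} never differentiates the $i_a$, so they may be merely continuous. On the other hand, the $\eps$-regularity theorem and the $W^{2,1}$-estimate of \cite{BT}, which are of independent interest, are neither used nor reproved here.
\end{oss}

Throughout, $B$ denotes a ball in $\R^k$ with variable $y$, and $D$ a disc in $\R^2=\C$ with variable $z$. We write $\p_1,\p_2$ for $\p_{z_1},\p_{z_2}$. Subsequences are not relabelled.

\section{Dirichlet energy and slicing}\label{sec:energy}

Apply (\ref{eq:tri}) to a tangent vector $X$ and take the scalar product with $du(X)$. This gives
\begin{equation}\label{eq:energy}
|du(X)|^2=\sum_{a=1}^3u^*\Om_a(X,i_aX).
\end{equation}
The trace of (\ref{eq:energy}) is the known formula for the energy density of a triholomorphic map \cite{ChenLi}. Closedness of a $2$-form controls how its restrictions to parallel planes vary.

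\begin{lem}\label{lem:slice}
Let $\beta$ be a closed $2$-form with $L^1$ coefficients on $B\times D$, and let $\eta\in C^\infty_c(D)$. Then $F(y)=\int_{\{y\}\times D}\eta\,\beta$ belongs to $W^{1,1}(B)$, and
$$|\nabla F(y)|\leq C\|\nabla\eta\|_\infty\int_D|\beta|(y,z)\,dz .$$
\end{lem}

\begin{proof}
The equation $d\beta(\p_{y_j},\p_1,\p_2)=0$ reads
$$\p_{y_j}\big[\beta(\p_1,\p_2)\big]=\p_1\big[\beta(\p_{y_j},\p_2)\big]-\p_2\big[\beta(\p_{y_j},\p_1)\big].$$
Multiply by $\eta$ and integrate by parts in $z$.
\end{proof}

By Rellich's theorem, an $L^1$-bounded sequence of closed forms therefore gives a sequence of functions $F_\ell$ which is \textit{precompact in $L^1(B)$}.

\section{Analysis in two dimensions}\label{sec:2d}

\subsection{Jacobian structure}

We shall use the following classical result \cite{Wente}, \cite[Lemma A.1]{BC}.

\medskip

\textbf{Wente's lemma}. \textit{Let $f_1,f_2\in W^{1,2}(D)$. The solution of $\Delta\psi=\p_1f_1\p_2f_2-\p_2f_1\p_1f_2$ with zero boundary values is continuous and satisfies $\|\nabla\psi\|_2\leq C\|\nabla f_1\|_2\|\nabla f_2\|_2$, with $C$ universal. Consequently}
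\begin{equation}\label{eq:wente}
\Big|\int_Df_0\,df_1\wedge df_2\Big|\leq C\|\nabla f_0\|_2\|\nabla f_1\|_2\|\nabla f_2\|_2\qquad\text{\textit{for} } f_0\in W^{1,2}_0\cap L^\infty(D).
\end{equation}

Since the right hand side is cubic, pulled-back $2$-forms are weakly continuous up to atoms.

\begin{lem}\label{lem:atoms}
Let $\Om$ be a smooth $2$-form on $\Nc$. Suppose that $w_\ell\wto w$ in $W^{1,2}(D,\Nc)$, and that $|\nabla w_\ell|^2dz\wto\sigma$ and $w_\ell^*\Om\wto w^*\Om+\tau$ as measures. Then
$$|\tau|\leq C\sum_{z\in D}\sigma(\{z\})^{3/2}\,\delta_z,$$
where $C$ depends only on $\Nc\subset\R^Q$ and on a $C^1$-bound for $\Om$.
\end{lem}

\begin{proof}
Extend $\Om$ to $\R^Q$. Then $w_\ell^*\Om$ is a finite sum of terms $f(w_\ell)\,dw_\ell^\alpha\wedge dw_\ell^\beta$ with $f$ smooth. Let $D'\Subset D$ be a disc of radius $r$, let $\eta\in C^\infty_c(D')$, and let $\bar f_\ell$ be the mean of $f(w_\ell)$ on $D'$. We have
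$$\int\eta f(w_\ell)\,dw^\alpha_\ell\wedge dw_\ell^\beta=-\bar f_\ell\int w_\ell^\alpha\,d\eta\wedge dw_\ell^\beta+\int\eta\,\big(f(w_\ell)-\bar f_\ell\big)\,dw^\alpha_\ell\wedge dw_\ell^\beta .$$
The first term on the right converges to the corresponding term for $w$. By (\ref{eq:wente}) and Poincar\'e's inequality, the second has modulus at most $C(\|\eta\|_\infty+r\|\nabla\eta\|_\infty)\|\nabla w_\ell\|_{L^2(D')}^3$, and the same estimate applies to $w$. Hence
$$|\tau(\eta)|\leq C\big(\|\eta\|_\infty+r\|\nabla\eta\|_\infty\big)\,\sigma(\overline{D'})^{3/2}.$$
Now let $\psi\in C_c^\infty(D)$. Cover its support by discs of radius $r$ with bounded overlap, and take a subordinate partition of unity with $|\nabla\chi_j|\leq C/r$. Summing the last inequality over $\eta=\chi_j\psi$ gives
$$|\tau(\psi)|\leq C\int\big(|\psi(z)|+r\|\nabla\psi\|_\infty\big)\,\sigma(D_{3r}(z))^{1/2}\,d\sigma(z).$$
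As $r\to0$ the right hand side tends to $C\int|\psi(z)|\,\sigma(\{z\})^{1/2}d\sigma(z)$.
\end{proof}

\subsection{Consequences: almost holomorphic spheres}

Fix a unit vector $c$ and put $J=-I_c$, so that $\Om_c=h(J\cdot,\cdot)$. With $\db w:=\p_1w+J\p_2w$, expanding the square gives
\begin{equation}\label{eq:wirt}
|\nabla w|^2dz=2\,w^*\Om_c+|\db w|^2dz .
\end{equation}
All three terms are invariant under holomorphic changes of variable, so they make sense on $S^2=\C\cup\{\infty\}$. We call a sequence of $W^{1,2}$ maps into $\Nc$ \textit{almost holomorphic} if $\int|\db w_\ell|^2dz\to0$.

\begin{lem}\label{lem:gap}
There is $\eps_0>0$, depending only on $\Nc$, with the following property. If $w_\ell\wto w$ in $W^{1,2}(D,\Nc)$ is almost holomorphic and $|\nabla w_\ell|^2dz\wto\sigma$, then $w$ is smooth and $J$-holomorphic, and $\sigma-|\nabla w|^2dz$ is a sum of atoms, each of mass at least $\eps_0$.
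\end{lem}

\begin{proof}
Extend $J$ to a smooth matrix-valued function on $\R^Q$. Since $J(w_\ell)\to J(w)$ in $L^2$, we have $\db w=0$. Hence $\Delta w=\p_2(J(w))\p_1w-\p_1(J(w))\p_2w$, and $w$ is continuous by Wente's lemma. In holomorphic charts of $(\Nc,J)$ it is then a weak solution of the Cauchy--Riemann equations, so it is smooth.

By (\ref{eq:wirt}), Lemma \ref{lem:atoms} applies with $\Om=\Om_c$ and $2\tau=\sigma-|\nabla w|^2dz$. So this measure is atomic, and the mass $\theta$ of an atom satisfies $\theta\leq2C\theta^{3/2}$.
\end{proof}

The next lemma isolates an atom at no cost in energy.

\begin{lem}\label{lem:cut}
Let $w_\ell\in W^{1,2}(D,\Nc)$ with $|\nabla w_\ell|^2dz\wto\sigma$, and let $p\in D$. Along a subsequence there are discs $D_\ell$ shrinking to $p$ and maps $\kappa_\ell\in W^{1,2}(S^2,\Nc)$ such that
$$\int_{D_\ell}|\nabla w_\ell|^2\to\sigma(\{p\}),\qquad\kappa_\ell=w_\ell\ \text{ on }\p D_\ell,\qquad E(\kappa_\ell)\to0 .$$
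\end{lem}

\begin{proof}
A diagonal argument gives $\rho_\ell\to0$ such that the energies of $w_\ell$ on $D_{\rho_\ell}(p)$ and on $D_{2\rho_\ell}(p)$ both tend to $\sigma(\{p\})$. By Fubini's theorem there is $r_\ell\in(\rho_\ell,2\rho_\ell)$ such that the trace $\gamma_\ell(t)=w_\ell(p+r_\ell e^{it})$ satisfies $\int_0^{2\pi}|\gamma_\ell'|^2\to0$. Let $D_\ell=D_{r_\ell}(p)$.

Extend $\gamma_\ell$ harmonically, as an $\R^Q$-valued map, to both components of $S^2\setminus\p D_\ell$. By Fourier series the extension has energy at most $2\int|\gamma_\ell'|^2$. Its values lie in the convex hull of the loop $\gamma_\ell$, whose diameter tends to $0$. Composing with the nearest point projection onto $\Nc$ gives $\kappa_\ell$.
\end{proof}

\begin{Prop}\label{prop:spheres}
Let $w_\ell\in W^{1,2}(S^2,\Nc)$ be almost holomorphic, with $E(w_\ell)\to\Theta\in(0,\infty)$.
\begin{description}
\item[(a)] There are finitely many non-constant $J$-holomorphic maps $\phi_s:S^2\to\Nc$ with $\Theta=\sum_sE(\phi_s)$.
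\item[(b)] They can be chosen so that, along a subsequence, $w_\ell\circ A_{s,\ell}\wto\phi_s$ in $W^{1,2}(S^2)$ for suitable maps $A_{s,\ell}(z)=z_{s,\ell}+\delta_{s,\ell}z$, $\delta_{s,\ell}>0$. For $s\neq t$ the sequence $A_{t,\ell}^{-1}A_{s,\ell}$ leaves every compact subset of the affine group.
\end{description}
\end{Prop}

\begin{proof}
(a) We prove the statement for $\Theta\leq q\eps_0$ by induction on the integer $q$. For $q=0$ there is nothing to prove.

The largest energy of $w_\ell$ on a disc of radius $r$ in $\C$ grows continuously from $0$ to $E(w_\ell)$ as $r$ goes from $0$ to $\infty$. After a translation and a dilation we may therefore assume that the unit disc carries exactly half of the energy, and that no disc of radius $1$ carries more. Pass to a subsequence such that $w_\ell\wto w$ and the energy measures converge to a measure $\sigma$ on $S^2$. Then $\sigma(S^2)=\Theta$, and no point, not even $\infty$, has mass greater than $\Theta/2$. We apply Lemma \ref{lem:gap} in the charts $z$ and $1/z$.

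\textbf{Case 1}: $\sigma$ has no atoms. Then $w$ is holomorphic and $\Theta=E(w)$.

\textbf{Case 2}: $\sigma$ has an atom $p$. Its mass satisfies $\eps_0\leq\theta\leq\Theta/2$. Take $D_\ell$ and $\kappa_\ell$ from Lemma \ref{lem:cut} and set
$$w_\ell'=\begin{cases}w_\ell&\text{on } D_\ell\\ \kappa_\ell&\text{on } S^2\setminus D_\ell,\end{cases}\qquad\qquad w_\ell''=\begin{cases}\kappa_\ell&\text{on } D_\ell\\ w_\ell&\text{on } S^2\setminus D_\ell.\end{cases}$$
Both sequences are almost holomorphic, because $E(\kappa_\ell)\to0$. Their energies tend to $\theta$ and $\Theta-\theta$, which both lie in $[\eps_0,\Theta-\eps_0]$. The inductive hypothesis applies to each, and (a) follows.

\medskip

(b) We carry this statement through the same induction. Case 1 is clear. For Case 2 we use the following observation.

\textbf{Fact}: if $f_\ell\wto\phi$ in $W^{1,2}(S^2,\Nc)$ with $\phi$ holomorphic and non-constant, and the energy of $f_\ell$ on round caps $K_\ell\subset S^2$ tends to $0$, then $\operatorname{diam}K_\ell\to0$.

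Otherwise a subsequence of the caps would contain a fixed cap, on which $\phi$ would be constant by lower semicontinuity.

Suppose that $w'_\ell\circ A'_\ell\wto\phi'$ and $w_\ell''\circ A_\ell''\wto\phi''$ are among the spheres given by induction. By the Fact, the caps $(A_\ell')^{-1}(S^2\setminus D_\ell)$ and $(A_\ell'')^{-1}(D_\ell)$ have diameters tending to $0$. So $w_\ell\circ A_\ell'$ and $w_\ell\circ A_\ell''$ converge to $\phi'$ and $\phi''$ in measure, hence weakly in $W^{1,2}$. Finally, $(A_\ell'')^{-1}A_\ell'$ maps the complement of the first cap onto the second, so it has no convergent subsequence.
\end{proof}

As $(\Nc,h,J)$ is K\"ahler, the holomorphic maps $\phi_s$ are harmonic.

\section{Blow up analysis}\label{sec:rect}

This section shows that $\nu$ is rectifiable. The statement of \cite[Theorem 1.2]{BT} takes this as already known, and a reader who does the same can go directly to Section \ref{sec:quant}.

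Since $I_a(u_\ell)\to I_a(u)$ in $L^2$, the limit $u$ satisfies (\ref{eq:tri}). Along a subsequence
\begin{equation}\label{eq:T}
u_\ell^*\Om_a\wto u^*\Om_a+T_a,
\end{equation}
where the $T_a$ are $2$-forms with measure coefficients. Applying (\ref{eq:energy}) to $u_\ell$ and to $u$, in a local orthonormal frame $X_j$, we get
\begin{equation}\label{eq:nuT}
\nu=\sum_{a,j}T_a(X_j,i_aX_j).
\end{equation}

For a finite measure or an integrable function $\lambda\geq0$ on $B$, let $\Mx\lambda(y)=\sup_{\rho>0}\rho^{-k}\lambda(B\cap B_\rho(y))$ be its maximal function, which is finite a.e. We recall a standard consequence of Poincar\'e's inequality on dyadic balls (see \cite[Section 7]{AK}): if $F\in BV(B)$, then for $y,y'$ outside a null set
\begin{equation}\label{eq:max}
|F(y)-F(y')|\leq C\big(\Mx|DF|(y)+\Mx|DF|(y')\big)\,|y-y'| .
\end{equation}

\begin{Prop}\label{prop:rect}
There is a countable union $Z$ of $k$-dimensional Lipschitz graphs such that the $T_a$ and $\nu$ are absolutely continuous with respect to $\Hc^k\res Z$.
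\end{Prop}

\begin{proof}
By (\ref{eq:nuT}) it suffices to treat one coefficient $\tau$ of one $T_a$ in a chart. After ordering the coordinates, it is the coefficient of $dz_1\wedge dz_2$ on a cylinder $B\times D$.

\textbf{The slices of $\tau$ are atomic}. Fix a countable set $\Phi\subset C_c^\infty(D)$ which is dense for the $C^1$-norm, and put
$$e_\ell(y)=\int_D|\nabla u_\ell|^2(y,z)\,dz,\qquad F_\ell^\eta(y)=\int_{\{y\}\times D}\eta\,u_\ell^*\Om_a\quad(\eta\in\Phi).$$
By Lemma \ref{lem:slice} we may assume that each $F_\ell^\eta$ converges in $L^1(B)$ and a.e.\ to a function $F^\eta$. We may also assume that $e_\ell\,dy\wto\lambda$, and that $u_\ell(y,\cdot)\to u(y,\cdot)$ in $L^2(D)$ for a.e.\ $y$. By Fatou's lemma $e=\liminf e_\ell$ is integrable.

For a.e.\ $y$, apply Lemma \ref{lem:atoms} to a subsequence of $u_\ell(y,\cdot)$ along which $e_\ell(y)\to e(y)$. We obtain a measure on $D$,
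$$\sigma_y=u(y,\cdot)^*\Om_a+\tau_y\qquad\text{with $\tau_y$ purely atomic},$$
such that $|\sigma_y|(D)\leq Ce(y)$ and $\sigma_y(\eta)=F^\eta(y)$ for all $\eta\in\Phi$. In particular $\sigma_y$ does not depend on the subsequence and is weakly measurable in $y$. Test (\ref{eq:T}) with products $\psi(y)\eta(z)$. Since $F^\eta_\ell\to F^\eta$ in $L^1$, we find
$$\tau=\int_B\delta_y\otimes\tau_y\,dy .$$
An $\Hc^k$-null set projects to a null set in $B$, so it is $|\tau|$-null. It remains to cover the atoms of a.e.\ $\sigma_y$ by countably many Lipschitz graphs.

\textbf{The atoms lie on Lipschitz graphs}. Lemma \ref{lem:slice} gives $|DF^\eta|\leq C\|\nabla\eta\|_\infty\lambda$. By (\ref{eq:max}), for $y,y'$ outside a fixed null set,
\begin{equation}\label{eq:flat}
|\sigma_y(\eta)-\sigma_{y'}(\eta)|\leq C\|\nabla\eta\|_\infty\big(\Mx\lambda(y)+\Mx\lambda(y')\big)|y-y'| .
\end{equation}
This holds for $\eta\in\Phi$, and by approximation for all Lipschitz $\eta$ with compact support in $D$. We discard that null set and the set $\{\Mx\lambda=\infty\}$. For positive integers $p,q$, let $Z_{p,q}$ consist of the points $(y,z)$ with $D_{3/q}(z)\subset D$ and
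$$\Mx\lambda(y)\leq p,\qquad|\sigma_y(\{z\})|\geq\frac3p,\qquad|\sigma_y|\big(D_{3/q}(z)\setminus\{z\}\big)\leq\frac1p .$$
These sets cover all the atoms. Let $(y,z),(y',z')\in Z_{p,q}$ with $\rho=|z-z'|\leq1/q$, and take $\eta=(\rho-|\cdot-z|)^+$. It is supported in $D_{3/q}(z)\cap D_{3/q}(z')$, with $\eta(z)=\rho$ and $\eta(z')=0$. Hence $|\sigma_y(\eta)|\geq2\rho/p$ and $|\sigma_{y'}(\eta)|\leq\rho/p$, and (\ref{eq:flat}) gives
$$|z-z'|\leq2Cp^2|y-y'| .$$
So every subset of $Z_{p,q}$ of diameter at most $1/q$ lies on a Lipschitz graph.
\end{proof}

By the Radon--Nikodym theorem $\nu=\Theta\,\Hc^k\res Z$, and we remove from $Z$ the points where $\Theta=0$. The standard density theorems (\cite[Theorems 2.56 and 2.83]{AFP}, \cite[2.4.3]{EG}) give the following, as $r\to0$.
\begin{description}
\item[(a)] At $\Hc^k$-a.e.\ $x\in Z$, in normal coordinates centred at $x$, the measures $r^{-k}\nu(r\,\cdot)$ converge to $\Theta(x)\Hc^k\res T_xZ$.
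\item[(b)] At $\Hc^k$-a.e.\ $x\notin Z$ we have $\nu(B_r(x))=o(r^k)$.
\item[(c)] At $\Hc^k$-a.e.\ $x\in\Mc$ we have $\int_{B_r(x)}|\nabla u|^2=o(r^k)$.
\end{description}
Thus $Z=\Sigma$ up to an $\Hc^k$-null set. This proves Theorem \ref{thm:main}(i), except for the bound $\Theta\geq\eps_0$.

\section{Quantization of the energy - proof of Theorem \ref{thm:main}}\label{sec:quant}

Let $x$ be any point at which, in normal coordinates $(y,z)\in\R^k\times\R^2$,
\begin{equation}\label{eq:tangent}
r^{-k}\mu(r\,\cdot)\wto\Theta\,\Hc^k\res P\quad\text{as } r\to0,\qquad P=\{z=0\},\quad0<\Theta<\infty .
\end{equation}
By (a) and (c) above, $\Hc^k$-a.e.\ $x\in\Sigma$ is such a point, with $\Theta=\Theta(x)$ and $P=T_x\Sigma$. We show that $\Theta\geq\eps_0$ and that (ii) and (iii) hold at $x$.

A diagonal argument gives a subsequence and radii $r_\ell\to0$ such that the maps $v_\ell=u_\ell(r_\ell\,\cdot)$ satisfy
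\begin{equation}\label{eq:v}
|\nabla v_\ell|^2dy\,dz\wto\Theta\,\Hc^k\res P\qquad\text{on }\R^{4m}.
\end{equation}
They satisfy (\ref{eq:closed}), and they satisfy (\ref{eq:tri}) for structures $i_a^\ell$ that converge locally uniformly to the constant structures $i_a=i_a(x)$.

\medskip

\textbf{Step 1: there is no energy along $P$}. Along a subsequence $v_\ell^*\Om_a\wto\beta_a$, where $\beta_a$ is a closed $2$-form whose coefficients are measures supported on $P$. For $b=1,2$ we have $z_b\beta_a=0$, and so
$$dz_b\wedge\beta_a=d(z_b\beta_a)=0 .$$
Hence $\beta_a$ is a multiple of $dz_1\wedge dz_2$. By (\ref{eq:energy}),
$$|\p_{y_j}v_\ell|^2=\sum_av_\ell^*\Om_a(\p_{y_j},i_a^\ell\p_{y_j})\wto\sum_a\beta_a(\p_{y_j},i_a\p_{y_j})=0 .$$
That is, $\nabla_yv_\ell\to0$ in $L^2_{loc}$.

\medskip

\textbf{Step 2: the maps are almost holomorphic in $z$}.\footnote{For the limiting bubbles this computation is in \cite{Wang} and \cite[Section 5]{BT}. We apply it to the sequence itself.} Let $\mathbf e_1,\mathbf e_2$ be the coordinate basis of $P^\perp$ and put
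\begin{equation}\label{eq:c}
c_a=g(i_a\mathbf e_1,\mathbf e_2).
\end{equation}
Modulo $P$ we have $i_a\mathbf e_1=c_a\mathbf e_2$ and $i_a\mathbf e_2=-c_a\mathbf e_1$. So (\ref{eq:tri}) and Step 1 give
\begin{equation}\label{eq:CR}
\p_1v_\ell-I_c\,\p_2v_\ell\to0,\qquad\p_2v_\ell+I_c\,\p_1v_\ell\to0\qquad\text{in } L^2_{loc}.
\end{equation}
Since $I_c^2=-|c|^2Id$, it follows that $(1-|c|^2)\nabla v_\ell\to0$ in $L^2_{loc}$. As $\Theta>0$, we must have $|c|=1$. Then $g(i_c\mathbf e_1,\mathbf e_2)=1$, so $i_c\mathbf e_1=\mathbf e_2$ and $P$ is $i_c$-invariant. With $J=-I_c$, and with $\db$ taken in the variable $z$, (\ref{eq:CR}) says that $\db v_\ell\to0$ in $L^2_{loc}$.

\medskip

\textbf{Step 3: one slice carries the energy $\Theta$}. Let $B$ and $D$ be the unit ball and the unit disc. Fix $\eta\in C_c^\infty(D)$ with $\eta(0)=1$, and set
$$F_\ell(y)=2\int_{\{y\}\times D}\eta\,v_\ell^*\Om_c .$$
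By (\ref{eq:wirt}), (\ref{eq:v}) and Steps 1 and 2, $F_\ell$ converges to the constant $\Theta$ as a distribution on $B$. By Lemma \ref{lem:slice} it converges in $L^1(B)$. Therefore
\begin{equation}\label{eq:good}
|F_\ell(y)-\Theta|+\int_D\big(|\db v_\ell|^2+|z|\,|\nabla v_\ell|^2\big)(y,z)\,dz\longrightarrow0
\end{equation}
in $L^1(B)$, and along a subsequence for a.e.\ $y$. Fix such a $y$ for which all the $w_\ell=v_\ell(y,\cdot)$ belong to $W^{1,2}(D,\Nc)$, with gradient $\nabla_zv_\ell(y,\cdot)$.

The sequence $w_\ell$ is almost holomorphic. Since $|1-\eta(z)|\leq C|z|$, (\ref{eq:wirt}) and (\ref{eq:good}) show that its energy tends to $\Theta$ and that $|\nabla w_\ell|^2dz\wto\Theta\,\delta_0$. Lemma \ref{lem:gap} gives $\Theta\geq\eps_0$, which completes (i).

Apply Lemma \ref{lem:cut} at $p=0$, and let $\hat w_\ell$ be equal to $w_\ell$ on $D_\ell$ and to $\kappa_\ell$ on $S^2\setminus D_\ell$. This is an almost holomorphic sequence of spheres with $E(\hat w_\ell)\to\Theta$. Proposition \ref{prop:spheres} gives
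$$\Theta=\sum_sE(\phi_s),$$
and (ii) is proved.

\medskip

\textbf{Step 4: the spheres are bubbles of $u_\ell$}. For (iii) we choose $y$ with slightly more care. Put
$$t_\ell(y)=\|\nabla_yv_\ell(y,\cdot)\|_{L^2(D)},\qquad e_\ell(y)=\|\nabla v_\ell(y,\cdot)\|^2_{L^2(D)} .$$
Then $t_\ell\to0$ in $L^2(B)$, and $e_\ell$ is bounded in $L^1(B)$. By the maximal inequalities, along a subsequence, a.e.\ $y$ satisfies $\Mx t_\ell(y)\to0$ and $\liminf\Mx e_\ell(y)<\infty$. In Step 3 we choose such a $y$ which is also a Lebesgue point of each map $y\mapsto v_\ell(y,\cdot)\in L^2(D)$, and we pass to a subsequence on which $\Mx e_\ell(y)$ is bounded. Summing Poincar\'e's inequality over dyadic balls gives, for $B_\rho(y)\subset B$,
\begin{equation}\label{eq:poinc}
\rho^{-k}\int_{B_\rho(y)}\|v_\ell(y',\cdot)-w_\ell\|_{L^2(D)}\,dy'\leq C\rho\,\Mx t_\ell(y).
\end{equation}

Let $A_\ell(z)=z_\ell+\delta_\ell z$ be the maps that Proposition \ref{prop:spheres}(b) attaches to $\phi_s$. By the Fact in its proof, the caps $A_\ell^{-1}(S^2\setminus D_\ell)$ shrink to $\infty$. Hence $z_\ell\to0$, $\delta_\ell\to0$, and $w_\ell\circ A_\ell\to\phi_s$ in $L^2_{loc}(\C)$. Set $V_\ell(y',z)=v_\ell(y+\delta_\ell y',z_\ell+\delta_\ell z)$. For fixed $R$, (\ref{eq:poinc}) with $\rho=R\delta_\ell$ gives
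$$\int_{B_R}\|V_\ell(y',\cdot)-w_\ell\circ A_\ell\|_{L^2(D_R)}\,dy'\leq CR^{k+1}\,\Mx t_\ell(y)\to0 .$$
The energy of $V_\ell$ on $B_R\times D_R$ is at most $R^k\,\Mx e_\ell(y)$. So $V_\ell\wto\phi_s(z)$ in $W^{1,2}_{loc}(\R^{4m})$. This is the convergence in (iii), with $x_{s,\ell}=r_\ell(y,z_\ell)$ and $r_{s,\ell}=r_\ell\delta_\ell$. The separation of the bubbles is the last assertion of Proposition \ref{prop:spheres}(b). \qed

\section{Holomorphicity of blow-up sets - proof of Theorem \ref{thm:holo}}

\textbf{The limit of the pulled-back forms}. Let $\mathbf e_1,\mathbf e_2$ be an orthonormal basis of $(T_x\Sigma)^\perp$, with dual covectors $\mathbf e^1,\mathbf e^2$, and define $c(x)$ by (\ref{eq:c}). We claim that the forms in (\ref{eq:T}) are
\begin{equation}\label{eq:Tformula}
T_a=\tfrac12\,\Theta\,c_a\;\mathbf e^1\wedge\mathbf e^2\;\Hc^k\res\Sigma .
\end{equation}
Reversing the orientation of the basis changes the sign of both $c$ and $\mathbf e^1\wedge\mathbf e^2$, so the right hand side is well defined.

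We have $|T_a|\leq C\mu$, and $T_a$ is singular with respect to volume by Proposition \ref{prop:rect}. Hence $T_a=\vartheta_a\nu$ for a bounded Borel $2$-form $\vartheta_a$. Let $x$ be a $\nu$-Lebesgue point of the $\vartheta_a$ at which (a) and (c) of Section \ref{sec:rect} hold. The diagonal sequence in (\ref{eq:v}) can then be chosen so that also $v_\ell^*\Om_a\wto\vartheta_a(x)\,\Theta\,\Hc^k\res P$. On the other hand, Step 1, (\ref{eq:CR}) and the identity $h(I_cY,I_aY)=c_a|Y|^2$ give
$$v_\ell^*\Om_a-\tfrac12c_a|\nabla v_\ell|^2\,dz_1\wedge dz_2\to0\quad\text{in } L^1_{loc}.$$
Comparing the two limits proves (\ref{eq:Tformula}).

\medskip

\textbf{Constancy}. In $U$ the form $u^*\Om_a$ is closed, hence so is $T_a$. Near a point of $\Lc$ choose a coordinate cylinder $B\times D$ in which $\Lc$ is the zero set of $G(y,z)=z-f(y)$, with $f$ Lipschitz and $f(B)\Subset D$. Orient $\Lc$ by $dy=dy_1\wedge\dots\wedge dy_k$, and orient its normal planes by $dG$. Set $\Theta c=0$ on $\Lc\setminus\Sigma$. By (\ref{eq:Tformula}), closedness of $T_a$ means that
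$$\int_\Lc\Theta\,c_a\,d\alpha=0$$
for every smooth $(k-1)$-form $\alpha$ with compact support in the cylinder. Take $\alpha=\psi(y)\chi(z)\,\iota_{\p_{y_j}}dy$, with $\chi=1$ near $f(B)$. We get $\int_B(\Theta c_a)(y,f(y))\,\p_{y_j}\psi\,dy=0$ for all $\psi\in C^\infty_c(B)$, so $\Theta c$ is a.e.\ constant on this piece of $\Lc$.

Since $\Lc$ is connected and $\nu(\Lc)>0$, it follows that $\Theta$ equals a constant $\Theta_0>0$ a.e.\ on $\Lc$, and that $c$ is constant up to the sign fixed by the local orientation. In particular a.e.\ tangent plane of $\Lc$ is invariant under one smooth almost complex structure $j=i_c$.

\medskip

\textbf{Smoothness}. Centre the cylinder at the given point of $\Lc$. We first rewrite $\Lc$ as a graph in complex coordinates. For a.e.\ $y$ the kernel of $dG$ is $j$-invariant and $j\mathbf e_1=\mathbf e_2$. Hence $dG\circ j=A\circ dG$ at $(y,f(y))$, where $A=A(y)$ is a complex structure on $\R^2$ inducing the standard orientation. Let $R$ be the rotation of $\R^2$ by $\pi/2$ and put
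$$V\xi=(0,\xi)-j(0)\,(0,R\xi),\qquad\xi\in\R^2 .$$
Then $VR=j(0)V$, and at a.e.\ point near the origin
$$\langle dG(V\xi),\xi\rangle=|\xi|^2+\det(R\xi,AR\xi)+O(|y|)\,|\xi|^2\geq\tfrac12|\xi|^2 .$$
So $V$ parametrizes a $j(0)$-complex line. Complete it to $j(0)$-complex linear coordinates $(\zeta,\xi)\in\C^{2m-1}\times\C$. The inequality shows that $\xi\mapsto\xi-tG(\zeta,\xi)$ is a contraction near the origin for small $t>0$. Therefore $\Lc$ is locally a Lipschitz graph $\xi=\gamma(\zeta)$ with $\gamma(0)=0$.

The $j$-invariance of the tangent planes now reads $\p_{\bar\zeta}\gamma=H(\zeta,\gamma,d\gamma)$, with $H$ smooth and $H(0,0,\cdot)=0$. Thus
$$\Delta\gamma=4\sum_{b}\p_{\zeta_b}\big[H_b(\zeta,\gamma,d\gamma)\big].$$
Since $d\gamma$ is bounded, the derivative of $H$ in its last argument is as small as we wish near the origin. The $L^p$-estimates for the Laplacian, applied to difference quotients, give $\gamma\in W^{2,p}$ near the origin for some $p>k$. Schauder theory then shows that $\gamma$ is smooth.

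Finally, $u$ and $\Lc$ are smooth and $\nu\res U=\Theta_0\Hc^k\res\Lc$, so (\ref{eq:tangent}) holds at every point of $\Lc$. Section \ref{sec:quant} applies there, and with the choice $\mathbf e_2=i_c\mathbf e_1$ the vector (\ref{eq:c}) is the fixed vector $c$. \qed

\end{document}
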